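\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand\R{\mathbb{R}}
\newcommand\K{\mathsf{K}}
\newcommand\A{\mathcal{A}}
\newcommand\U{\mathcal{U}}
\newcommand\W{\mathcal{W}}
\newcommand\Surf{\mathcal{S}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\relint}{relint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the non-projectability of polytope skeleta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{projection of polytopes, strictly preserved faces, Borsuk--Ulam
theorem, products of polygons, products of simplices, wedge products}

\begin{document}

\begin{abstract}\noindent
We give short proofs of the theorems of R\"orig \& Sanyal (2009) on projections
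of polytopes that preserve a skeleton. Their embedding theorem follows by
projecting a simplex. Their obstructions for products of polygons, products of
simplices, and wedge products follow from one application of the Borsuk--Ulam
theorem to the kernel of the projection. The combinatorial input is the
pigeonhole principle and the fact that an odd cycle is not bipartite. For
products of polygons the argument also improves their bound.
\end{abstract}

\maketitle

\section{Introduction}

Polytopes of different dimensions can have the same $k$-skeleton, a phenomenon
that Gr\"unbaum \cite[Ch.~12]{Gr03} calls \emph{dimensional ambiguity}. One way
to produce examples is to deform a product of polytopes and then project it
\cite{Zi04,SZ10}. R\"orig \& Sanyal \cite{RS} found limits to this
construction. They bound the dimension $e$ of the target space from below,
simultaneously for all realizations of a given combinatorial type.

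Their proof extends a method of Sanyal \cite{Sa09} and has several stages. By
Gale duality, a projection that preserves the skeleton gives an embedding of a
simplicial complex into a sphere. For a product, this complex is a union of
joins. Sarkaria's coloring/embedding theorem obstructs the embedding of each
join in terms of chromatic numbers of Kneser graphs, and an integer program
selects a good join. Matschke, Pfeifle, and Pilaud \cite{MPP} also use Gale
duality and Sarkaria's theorem to obtain their bounds for products of simplices.

We reprove the embedding theorem (Theorem~\ref{thm:embed}) and then derive the
obstructions without it. The point is that a nonzero vector in the kernel of the
projection cannot point from a strictly preserved face into the polytope. Each
vector splits the facets into two classes, according to the sign of its scalar
product with their normals. If some configuration of facets is bound to occur
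within one class, then a single antipodal equation makes it occur on the
non-positive side. The Borsuk--Ulam theorem solves these equations
simultaneously (Theorem~\ref{thm:obstruct}). Beyond basic facts on faces of
polytopes, it is the only result that our proofs quote. In particular, we need
no Gale duality, non-embeddability theorem, Kneser graph, or integer program.

We treat the three classes of polytopes considered in \cite{RS}.

\smallskip
\noindent\emph{Products of polygons.} If the edges of an odd polygon are colored
with two colors, then two consecutive edges get the same color. This gives the
bound of \cite{RS} for all numbers of odd and even factors
(Theorem~\ref{thm:polygons}). For $r$ odd polygons and $3\le k\le r$ we improve
it from $e\ge r+1+\lfloor k/2\rfloor$ to $e\ge r+k$.

\smallskip
\noindent\emph{Products of simplices.} Among $2c-1$ facets colored with two
colors, some $c$ get the same color. This gives the bound of \cite{RS} in all
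three of its ranges (Theorem~\ref{thm:simplices}).

\smallskip
\noindent\emph{Wedge products.} The configurations used for simplices also
handle the skeleta of wedge products (Theorem~\ref{thm:wedge}) and the equivelar
surfaces of R\"orig \& Ziegler \cite{RZ11} inside them
(Theorem~\ref{thm:surface}).

\smallskip
The ideas that we combine have well-known sources. B\'ar\'any \cite{Ba78}
applied the Borsuk--Ulam theorem directly to the sign patterns of a vector
configuration in his proof of Kneser's conjecture; see \cite{MZ04} for the
general form. Spending one equation on each unavoidable configuration is the
constraint method of Gromov \cite[Sect.~2.9(c)]{Gro10} and of Blagojevi\'c,
Frick, and Ziegler \cite[Sect.~4]{BFZ}, from whom we borrow the word
``unavoidable''. The counterpart of Theorem~\ref{thm:obstruct} for embeddings of
joins is due to Gr\"unbaum \cite{Gr69} and Schild \cite{Sch93}. Our contribution
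is to run such an argument in the kernel of the projection and to choose the
configurations so that the bounds of \cite{RS} come out by counting.

\section{Projections, kernels, and obstructions}

Throughout,
\[
  P=\{x\in\R^d : a_i\cdot x\le b_i \text{ for all } i\in[m]\}
\]
is a $d$-polytope given by one inequality for each facet, and we identify the
facets with their indices. Faces are non-empty, and $I(F)\subseteq[m]$ is the
set of facets that contain the face $F$. A \emph{realization} of a polytope is
any polytope with an isomorphic face lattice; it has the same sets $I(F)$. We
let $\pi:\R^d\to\R^e$ be a surjective linear map and $L=\ker\pi$, so that
$\dim L=d-e$. Statements of \cite{RS} are numbered as in the arXiv version of
August 2009.

\subsection{Geometry of projections}

\begin{dfn}[\cite{Zi04}]
A proper face $F$ of $P$ is \emph{strictly preserved} if $\pi(F)$ is a face of
$\pi(P)$ that is combinatorially isomorphic to $F$ and
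$P\cap\pi^{-1}(\pi(F))=F$. The projection \emph{retains the $k$-skeleton} if all
$k$-faces are strictly preserved.
\end{dfn}

Note that $F$ and $\pi(F)$ are isomorphic exactly when $\pi$ is injective on
$F$. All we use about strictly preserved faces is the easy half of the
Projection Lemma of \cite{Zi04}.

\begin{lem}\label{lem:kernel}
Let $F$ be strictly preserved. If $u\in L$ satisfies $a_i\cdot u\le0$ for all
$i\in I(F)$, then $u=0$.
\end{lem}
\begin{proof}
Let $p\in\relint F$. For small $\varepsilon>0$ the point $p+\varepsilon u$ lies
in $P$. It has the same image as $p$, so it lies in $F$. Since $\pi$ is
injective on $F$, we get $u=0$.
\end{proof}

The \emph{strict projection complex} $\K(P,\pi)$ consists of the sets
$\sigma\subseteq[m]$ that are disjoint from $I(F)$ for some strictly preserved
face $F$. The following is \cite[Prop.~2.6 and Thm.~2.8]{RS}, without the
assumption that all vertices are preserved.

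\begin{thm}\label{thm:embed}
The complex $\K(P,\pi)$ is isomorphic to a subcomplex of the boundary of a
polytope $\A$ of dimension $m-d-1+e$. In particular, it embeds into a polytopal
sphere of dimension $m-d-2+e$.
\end{thm}
\begin{proof}
As $P$ is bounded, we can scale the inequalities by positive factors so that
$\sum_i a_i=0$. Then $M=\{(a_i\cdot u)_{i\in[m]} : u\in L\}$ is a
$(d-e)$-dimensional subspace of $\R^m$ parallel to the standard simplex
$\Delta=\conv\{\mathbf e_1,\dots,\mathbf e_m\}$. Let $\rho:\R^m\to\R^m/M$ be the
quotient map. The polytope $\A=\rho(\Delta)$ has dimension $m-1-(d-e)$.

Let $\sigma\ne\emptyset$ be disjoint from $I(F)$, where $F$ is strictly
preserved, and let $\Delta_\sigma=\conv\{\mathbf e_i:i\in\sigma\}$. Then
\begin{equation}\label{eq:fiber}
  y\in\Delta_\sigma,\quad z\in\Delta,\quad \rho(y)=\rho(z)
  \qquad\Longrightarrow\qquad y=z.
\end{equation}
Indeed, $y-z=(a_i\cdot u)_i$ for some $u\in L$, and $a_i\cdot u=-z_i\le0$ for
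$i\in I(F)$. So $u=0$ by Lemma~\ref{lem:kernel}.

Thus $\rho$ is injective on the union of these simplices $\Delta_\sigma$. To see
that $\rho(\Delta_\sigma)$ is a face, take $y\in\relint\Delta_\sigma$ and the
face $H$ of $\A$ with $\rho(y)\in\relint H$. The face
$G=\Delta\cap\rho^{-1}(H)$ satisfies $\rho(\relint G)=\relint H$, so
$y\in\relint G$ by \eqref{eq:fiber}. Hence $G=\Delta_\sigma$ and
$H=\rho(\Delta_\sigma)$. This face is proper because $G\neq\Delta$.
\end{proof}

If all vertices of $P$ are strictly preserved, then $\A$ has $m$ vertices, since
every facet of $P$ misses some vertex. In this case $\A$ is an explicit model of
the Gale dual used in \cite{RS}.

\subsection{Unavoidable families of facets}

\begin{dfn}
A family $\U$ of non-empty subsets of $[m]$ is \emph{unavoidable} if for every
coloring of $[m]$ with two colors some member of $\U$ is monochromatic. A
\emph{selection} from families $\U_1,\dots,\U_t$ is a set
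$U_1\cup\dots\cup U_t$ with $U_j\in\U_j$ for all $j$.
\end{dfn}

The Borsuk--Ulam theorem \cite[Thm.~2.1.1]{Ma03} states that for $t\ge1$ and
every continuous map $f:S^{t-1}\to\R^{t-1}$ there is a point $u$ with
$f(u)=f(-u)$. It yields our only obstruction.

\begin{thm}\label{thm:obstruct}
Let $\U_1,\dots,\U_t$ be unavoidable families, $t\ge1$. If every selection
contains $I(F)$ for some strictly preserved face $F$, then
\[
  e\ \ge\ d+1-t.
\]
\end{thm}
\begin{proof}
Suppose that $\dim L\ge t$ and consider the continuous functions
\[
  f_j(u)=\min_{U\in\U_j}\ \max_{i\in U}\ a_i\cdot u, \qquad j=1,\dots,t.
\]
Coloring $i$ according to whether $a_i\cdot u\le0$ shows that, for all $j$ and
$u$, at least one of $f_j(u)$ and $f_j(-u)$ is non-positive. By the Borsuk--Ulam
theorem there is a unit vector $u\in L$ with $f_j(u)=f_j(-u)$ for all $j<t$, and
these common values must be non-positive. Replacing $u$ by $-u$ if necessary, we
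also have $f_t(u)\le0$. So $a_i\cdot u\le0$ for all $i$ in some selection, which
contradicts Lemma~\ref{lem:kernel}.
\end{proof}

We use three kinds of unavoidable families: a \emph{singleton} $\{\{i\}\}$, the
family of all $c$-subsets of a $(2c-1)$-set, and the family of consecutive pairs
in a cycle of odd length. The first two combine as follows, in the same way as
in the standard coloring of a Kneser graph.

\begin{lem}\label{lem:majority}
Let $S$ be a set of $n$ facets and $1\le c\le n$. There are $\max\{1,2c-n\}$
unavoidable families whose selections are all $c$-subsets of $S$.
\end{lem}
\begin{proof}
Let $t=\max\{1,2c-n\}$, so that $t\le c$. Take $t-1$ singletons and the family
of all $(c-t+1)$-subsets of a set of $2(c-t)+1$ further elements. This uses
$2c-t\le n$ elements of $S$.
\end{proof}

The next two remarks relate our setting to that of \cite{RS}. The later proofs
do not depend on them.

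\begin{rem}
Theorem~\ref{thm:obstruct} implies the general coloring obstruction of
\cite[Cor.~2.12 and Thm.~2.21]{RS}. Let $\pi$ retain the $k$-skeleton, where
$0\le k<d$, and let $\Sigma_k$ be the complex of all sets disjoint from $I(F)$
for some $k$-face $F$. The obstruction says that $e\ge d+1-t$ if the minimal
non-faces of $\Sigma_k$ can be divided into $t$ non-empty classes, none
containing two disjoint sets. To deduce it, let $\U_j$ consist of the sets that
meet all members of the $j$-th class. This family is unavoidable: if a set and
its complement both failed to be in $\U_j$, each would contain a member of the
class. The complement of a selection contains no minimal non-face, so it lies in
$\Sigma_k$, as required.
\end{rem}

\begin{rem}
Our bounds hold equally if $P$ and $\pi(P)$ are only assumed to have isomorphic
$k$-skeleta, $0\le k<d$ (cf.\ \cite[Lem.~2.5]{RS}). Indeed, for each $k$-face
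$H$ of $\pi(P)$ choose $z_H\in\relint H$ outside the images of all faces of
dimension less than $k$. A vertex $p$ of the fiber $P\cap\pi^{-1}(z_H)$ lies in
the relative interior of a face $F$ on which $\pi$ is injective, and
$\pi(F)\subseteq H$. Hence $\dim F=k$, and $F$ determines $H$ and $p$. If $P$
and $\pi(P)$ have equally many $k$-faces, then every $k$-face $F$ arises in this
way and each of these fibers is a point. The face $P\cap\pi^{-1}(H)$ then has
dimension $k$ and equals $F$. So $F$ is strictly preserved.
\end{rem}

\section{Products of polygons}

Let $P$ be a realization of a product of $r=r_o+r_e$ polygons, of which $r_o$
are odd and $r_e$ are even. It is a simple polytope of dimension $d=2r$, and its
facets correspond to the edges of the factors. Any $2r-k$ facets with a common
vertex form the set $I(F)$ of a $k$-face $F$.

\begin{thm}[{\cite[Thm.~3.5]{RS}}]\label{thm:polygons}
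Let $0\le k<2r$. If $\pi$ retains the $k$-skeleton of $P$, then
\[
  e\ \ge\ r+1+\Big\lfloor\frac k2\Big\rfloor
  +\min\Big\{0,\Big\lceil\frac k2\Big\rceil-r_e\Big\}.
\]
\end{thm}
\begin{proof}
Let $s=\min\{r_o,\,r-\lceil k/2\rceil\}$. For each of $s$ odd factors take the
family of pairs of consecutive edges. Fix a vertex in each remaining factor and
let $S$ be the set of the $2(r-s)$ edges at these vertices. Take $2(r-s)-k\ge0$
elements of $S$ as singletons. These are $t=2r-k-s\ge1$ unavoidable families,
and every selection consists of $2r-k$ facets with a common vertex.
Theorem~\ref{thm:obstruct} gives
\[
  e\ \ge\ k+s+1\ =\ \min\{r_o+k+1,\ r+\lfloor k/2\rfloor+1\},
\]
which is the stated bound.
\end{proof}

In particular, no projection of a realization of a product of $r$ odd polygons
to $\R^r$ retains all vertices. Using Lemma~\ref{lem:majority} in place of the
singletons can give more.

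\begin{prop}
Let $1\le k\le r$. If $\pi$ retains the $k$-skeleton of $P$, then
\[
  e\ \ge\ \min\{r_o+2k+1,\ r+k\}.
\]
\end{prop}
\begin{proof}
Repeat the previous proof with $s=\min\{r_o,r-k\}$, and apply
Lemma~\ref{lem:majority} to $S$ with $c=2(r-s)-k\ge1$. Now
$t=s+\max\{1,2(r-s-k)\}$. So $2r+1-t$ equals $r+k$ if $s=r-k$, and
$r_o+2k+1$ otherwise.
\end{proof}

For example, the $6$-skeleton of a product of ten pentagons requires $e\ge16$,
where Theorem~\ref{thm:polygons} gives $e\ge14$.

\section{Products of simplices}

Fix $r\ge1$ and $n\ge2$. The product $\Delta_{n-1}^r$ of $r$ simplices of
dimension $n-1$ has $rn$ facets. They form blocks $S_1,\dots,S_r$ of size $n$,
one for each factor. The sets $I(F)$ of the $k$-faces are the sets of $r(n-1)-k$
facets that contain no block. The bound to be proved is
\[
  \beta(k)=
  \begin{cases}
    r+2k+1 & \text{if } 0\le k\le r\lfloor\frac{n-3}2\rfloor,\\[2pt]
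    \frac12r(n-2)+k+1 & \text{if }
       r\lfloor\frac{n-3}2\rfloor<k\le r\lfloor\frac{n-2}2\rfloor,\\[2pt]
    r(n-2)+\alpha(k)+1 & \text{if } r\lfloor\frac{n-2}2\rfloor<k<r(n-1),
  \end{cases}
\]
where
\[
  \alpha(k)=\left\lfloor
  \frac{k-r\lfloor\frac{n-2}2\rfloor}{\lfloor\frac{n+1}2\rfloor}\right\rfloor.
\]
We state the count separately because it also serves for wedge products.

\begin{lem}\label{lem:blocks}
Let $S_1,\dots,S_r$ be disjoint $n$-sets and $0\le k<r(n-1)$. There are
$t=r(n-1)+1-\beta(k)\ge1$ unavoidable families on their union such that every
selection has $r(n-1)-k$ elements and contains no $S_i$.
\end{lem}
\begin{proof}
Let $q=r(n-1)-k\ge1$ and $h=\lceil n/2\rceil$. We write $q=c_1+\dots+c_r$ with
$0\le c_i\le n-1$ and apply Lemma~\ref{lem:majority} to $S_i$ and $c_i$ whenever
$c_i>0$. The selections are then as required, and it remains to count the
families. In the first two ranges of $k$ we choose all
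$c_i\in\{\lfloor q/r\rfloor,\lceil q/r\rceil\}$.

In the first range $q\ge r\lceil\frac{n+1}2\rceil$. So $2c_i-n\ge1$ for all $i$,
and
\[
  t=2q-rn=r(n-2)-2k.
\]

In the second range $n$ is even and $rh\le q<r(h+1)$. So $c_i\in\{h,h+1\}$, the
block $S_i$ receives $c_i-h+1$ families, and
\[
  t=q-r(h-1)=\tfrac12rn-k.
\]

In the third range $q=rh-(k-r\lfloor\frac{n-2}2\rfloor)<rh$. We choose
$\lceil q/h\rceil$ of the $c_i$ in $\{1,\dots,h\}$ and the others equal to zero.
Each block with $c_i>0$ receives one family, and
\[
  t=\lceil q/h\rceil=r-\alpha(k).
\]
In each case $t=r(n-1)+1-\beta(k)$.
\end{proof}

\begin{thm}[{\cite[Thm.~4.5]{RS}}]\label{thm:simplices}
Let $P$ be a realization of $\Delta_{n-1}^r$ and $0\le k<r(n-1)$. If $\pi$
retains the $k$-skeleton, then $e\ge\beta(k)$.
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm:obstruct} with $d=r(n-1)$ to the families of
Lemma~\ref{lem:blocks}.
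\end{proof}

The constructions in \cite{MPP} show that the bound is attained in the first
range. That paper also has a slightly stronger bound for large $k$.

\section{Wedge products}

\subsection{Faces of wedge products}

Let $r\ge3$ and $n\ge2$. Let
$C=\{y\in\R^2: w_i\cdot y\le1 \text{ for all } i\in[r]\}$ be an $r$-gon with its
edges in cyclic order, and let $D=\{x\in\R^{n-1}:Bx\le\mathbf1\}$ be a simplex,
where $B$ has $n$ rows. Their \emph{wedge product} \cite{RZ11} is
\[
  \W_{r,n-1}=\{(x_1,\dots,x_r,y) :
  Bx_i\le(1-w_i\cdot y)\mathbf1 \text{ for all } i\in[r]\}\ \subset\ \R^d,
\]
with $d=r(n-1)+2$. Equivalently, the conditions are $y\in C$ and
$x_i\in(1-w_i\cdot y)D$ for all $i$. The defining inequalities again form blocks
$S_1,\dots,S_r$ of size $n$.

\begin{lem}\label{lem:wedgefaces}
The $rn$ inequalities define distinct facets of $\W_{r,n-1}$. If $T$ is a set of
them for which $J=\{i:S_i\subseteq T\}$ is $\emptyset$, $\{1\}$, or $\{1,2\}$,
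then $T=I(F)$ for a face $F$ of dimension $d-|T|$.
\end{lem}
\begin{proof}
Let $C_J$ be the face of $C$ that lies on exactly the edges in $J$. For
$i\notin J$ let $D_i$ be the face of $D$ defined by $T\cap S_i$. The points of
$\W_{r,n-1}$ at which exactly the inequalities in $T$ are tight are given by
\[
  y\in\relint C_J,\qquad x_i=0\ \ (i\in J),\qquad
  x_i\in(1-w_i\cdot y)\relint D_i\ \ (i\notin J).
\]
They form the relative interior of a face of dimension
$2-|J|+\sum_{i\notin J}(n-1-|T\cap S_i|)=d-|T|$. The case $|T|\le1$ gives the
first claim.
\end{proof}

\subsection{Projections of skeleta}

As in \cite{RS}, a face $F$ is \emph{special} if $I(F)$ contains no block.

\begin{thm}[{\cite[Prop.~5.5 and Thm.~5.6]{RS}}]\label{thm:wedge}
Let $P$ be a realization of $\W_{r,n-1}$.
\begin{enumerate}
\item If $2\le k<d$ and all special $k$-faces are strictly preserved, then
  $e\ge\beta(k-2)+2$. In particular, this holds if $\pi$ retains the
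  $k$-skeleton.
\item If $n\ge3$, $k\in\{0,1\}$, and $\pi$ retains the $k$-skeleton, then
  $e\ge r+2k-1$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Take the $t=d-1-\beta(k-2)$ families that Lemma~\ref{lem:blocks} provides
for $k-2$. A selection has $d-k$ elements and contains no block. By
Lemma~\ref{lem:wedgefaces} it is $I(F)$ for a special $k$-face, and
Theorem~\ref{thm:obstruct} applies.

(2) Take all elements of the first $2-k$ blocks as singletons. In every other
block take the $n-2$ families of Lemma~\ref{lem:majority} for $c=n-1$. A
selection has $d-k$ elements and, by Lemma~\ref{lem:wedgefaces}, is $I(F)$ for a
$k$-face. There are $t=r(n-2)+2(2-k)$ families, and $d+1-t=r+2k-1$.
\end{proof}

\begin{rem}
In the two cited statements, the numerator of $\alpha(k-2)$ is printed without
the factor $r$. This is a misprint: for $r=n=4$ and $k=13$ the printed formula
would demand $e\ge16$ of the identity map on a $14$-polytope. Part (1) is the
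bound that the proof in \cite{RS} derives. Part (2) appears there within the
proof of Theorem~5.6.
\end{rem}

\subsection{Projections of equivelar surfaces}

Number the elements of each block from $1$ to $n$. For $j_1,\dots,j_r\in[n]$ let
$F(j_1,\dots,j_r)$ be the special $2$-face that lies on all facets except the
$j_i$-th one of $S_i$, for $i=1,\dots,r$. The surface $\Surf_{r,2n}$ of
\cite{RZ11} is the subcomplex generated by those $F(j_1,\dots,j_r)$ for which
$j_1+\dots+j_r$ is $0$ or $1$ modulo $n$.

\begin{thm}[{\cite[Thm.~5.8]{RS}}]\label{thm:surface}
Let $n\ge3$ and let $P$ be a realization of $\W_{r,n-1}$. If all polygons of
$\Surf_{r,2n}$ are strictly preserved, then $e\ge r+1$.
\end{thm}
\begin{proof}
Use the $t=r(n-2)+2$ families from the proof of Theorem~\ref{thm:wedge}(2) for
$k=1$. A selection contains $S_1$ and omits exactly one element $j_i$ of each
other block $S_i$. Choose $j_1$ with $j_1+\dots+j_r\equiv0\pmod n$. Then
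$F=F(j_1,\dots,j_r)$ is a polygon of the surface, and the selection contains
$I(F)$. Theorem~\ref{thm:obstruct} gives $e\ge d+1-t=r+1$.
\end{proof}

Thus for $r\ge4$ and $n\ge3$ the surface is not strictly preserved by any
projection to $\R^4$, whichever realization of the wedge product is used.

\end{document}
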